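\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\calP}{\mathcal P}
\newcommand{\rks}{\operatorname{rk_{\mathsf S}}}

\title{\textbf{Characters, Connection Tensors and Graph Homomorphisms:\\ A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai and Govorov characterized weighted graph homomorphism functions, over an
arbitrary field, by an exponential bound on the symmetric rank of their
connection tensors. We give a short, self-contained proof of the strongest form
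of their theorem, including the bound on the size of the target graph. It needs
no graph algebras, ideals, projections or idempotents. We expand the graph
parameter in characters of the monoid of labeled graphs, compare coefficients
twice, and count. The same proof covers directed graphs and hypergraphs.
\end{abstract}

\section{Introduction}

A \emph{homomorphism} from a graph $G$ to a graph $H$ is a map of vertex sets
that preserves adjacency. A suitable choice of $H$ turns many counting problems
into the counting of such maps. A complete graph gives proper colorings, and an
edge with a loop at one end gives independent sets. When $H$ carries vertex
weights $\alpha_i$ and edge weights $\beta_{ij}$, the count becomes the
\emph{partition function}
\begin{equation}\label{eq:hom}
\hom(G,H)=\sum_{\phi\colon V(G)\to V(H)}\ \prod_{v\in V(G)}\alpha_{\phi(v)}
\prod_{uv\in E(G)}\beta_{\phi(u)\phi(v)}.
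\end{equation}
These sums occur in statistical physics and in the complexity theory of
counting, often with weights that are neither positive nor real.

Which graph parameters have the form \eqref{eq:hom}? For positive vertex weights
and real edge weights, Freedman, Lov\'asz and Schrijver~\cite{FLS} gave the
answer: the connection matrices must be positive semidefinite and of
exponentially bounded rank. Cai and Govorov~\cite{CG} gave the answer over every
field. They passed from connection matrices to \emph{connection tensors} and
showed that a bound on the symmetric rank is then enough.

Their proof, the only one known to us, follows the algebraic plan
of~\cite{FLS}. It forms algebras of linear combinations of labeled graphs,
divides by annihilators, constructs projections between the quotients, and
studies how their bases of idempotents refine one another. The vertex weights
may sum to zero, which rules out a normalization used in~\cite{FLS}, so a second
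family of algebras is needed as well. The argument runs through twenty-five
numbered statements and draws on an appendix.

In this paper we prove the theorem without any of these structures. We work only
with \emph{characters}, the functions on labeled graphs that are multiplicative
under gluing. There are three steps.
\begin{enumerate}
\item The rank bound makes the parameter, on graphs with $k$ labels, a linear
combination of at most $q^k$ characters.
\item Comparing coefficients shows the following. If one of these characters has
$d$ extensions to one new label, then it has at least $d^t$ extensions to $t$ new
labels, one for each way of coloring the new labels with $d$ colors.
\item Choose the character with $d$ as large as possible. Then it also has at
most $d^t$ extensions, so extensions and colorings are in bijection. The sum over
the extensions is the sum \eqref{eq:hom}.
\end{enumerate}
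Cancellation among vertex weights needs no separate treatment, since we never
divide by their sum.

Two ideas are borrowed. The computation in the first step is from~\cite{CG}, and
the extremal choice in the third is the choice of an idempotent of maximum degree
in~\cite{FLS}. Our contribution is to show that the algebraic theory between these
two ideas can be replaced by two comparisons of coefficients, and the analysis
after the extremal choice by a count. The Appendix makes the comparison precise.

The paper is arranged as follows. Section~\ref{sec:basic} proves the one fact of
linear algebra that we need. Section~\ref{sec:tensors} defines connection tensors
and states the main results, Theorems~\ref{thm:uniform} and~\ref{thm:main}.
Section~\ref{sec:apps} is a brief illustration and is not used later. The main
proof is in Section~\ref{sec:proof}, and Section~\ref{sec:ext} records what else
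it gives.

\section{Some Basic Concepts}\label{sec:basic}

We fix a field $\F$, write $[k]=\{1,\dots,k\}$, and put $0^0=1$. Graphs are
finite and loopless, and may have parallel edges. The graph with no vertices is
$K_0$.

\subsection{Multilinear algebra}

For a set $M$ and a function $x\colon M\to\F$, let $x^{\otimes n}$ be the
function $(g_1,\dots,g_n)\mapsto x(g_1)\cdots x(g_n)$ on $M^n$, with
$x^{\otimes0}=1$. The \emph{symmetric rank} $\rks A$ of a symmetric function
$A\colon M^n\to\F$ is the least $r$ such that
$A=\sum_{i=1}^r a_ix_i^{\otimes n}$ for some $a_i\in\F$ and $x_i\colon M\to\F$.
It is $\infty$ if there is no such $r$. In a shortest expression the $a_i$ are
nonzero and the $x_i$ are nonzero and pairwise nonproportional, since otherwise a
term could be dropped or two terms merged. The following lemma is standard.

\begin{lemma}\label{lem:powers}
Let $x_1,\dots,x_r\colon M\to\F$ be nonzero and pairwise nonproportional, and let
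$m\ge\max(0,r-1)$. Then $x_1^{\otimes m},\dots,x_r^{\otimes m}$ are linearly
independent.
\end{lemma}
\begin{proof}
Suppose $\sum_j c_jx_j^{\otimes m}=0$, and fix $i$. For each $j\ne i$ there are
$g,h\in M$ such that the functional $x\mapsto x(g)x_j(h)-x(h)x_j(g)$, which kills
$x_j$, does not kill $x_i$. Apply these $r-1$ functionals to the first $r-1$
arguments, and set any remaining arguments to a point where $x_i\neq0$. Every term
with $j\ne i$ vanishes, and what remains is $c_i$ times a nonzero scalar.
\end{proof}

A \emph{character} of a monoid $M$ is a function $x\colon M\to\F$ with $x(1)=1$
and $x(gh)=x(g)x(h)$ for all $g,h\in M$. It is allowed to take the value $0$.

\begin{corollary}[Dedekind's lemma]\label{cor:dedekind}
Distinct characters of a monoid are linearly independent.
\end{corollary}
\begin{proof}
Distinct characters $x_1,\dots,x_r$ are nonzero and nonproportional, because they
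all equal $1$ at the identity. Evaluating a relation $\sum_i c_ix_i=0$ at products
$g_1\cdots g_r$ gives $\sum_i c_ix_i^{\otimes r}=0$. Now use
Lemma~\ref{lem:powers}.
\end{proof}

Whenever we \emph{compare coefficients} below, we are using this corollary.

\subsection{Weighted graph homomorphisms}

A \emph{weighted graph} $H$ consists of a finite, possibly empty, set $V(H)$,
nonzero weights $\alpha_i\in\F$ for $i\in V(H)$, and weights
$\beta_{ij}=\beta_{ji}\in\F$ for $i,j\in V(H)$, the case $i=j$ included. We write
$f_H=\hom(\cdot,H)$ for the function \eqref{eq:hom}, in which each parallel edge
contributes its own factor. There is exactly one map out of the empty set, so
$f_H(K_0)=1$.

\section{Labeled graphs and connection tensors}\label{sec:tensors}

\subsection{Basic definitions}

A \emph{graph parameter} is an isomorphism invariant of graphs with values in
$\F$. The letters $S,T,V$ denote finite sets of positive integers, called
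\emph{labels}. An \emph{$S$-labeled graph} is a graph together with an injection
of $S$ into its vertex set, taken up to isomorphisms that respect the labels. We
evaluate a graph parameter on a labeled graph by disregarding the labels.

The \emph{product} $GG'$ of two labeled graphs is obtained from their disjoint
union by gluing together vertices that carry equal labels. Its label set is the
union of the two label sets. The $S$-labeled graphs form a commutative monoid
$\calP(S)$, whose identity $U_S$ consists of $|S|$ isolated labeled vertices.
Thus $\calP(\emptyset)$ is the monoid of unlabeled graphs under disjoint union.

For $S\subseteq T$ we use two operations. The map $F\mapsto FU_T$ adds isolated
labeled vertices, and is a monoid homomorphism $\calP(S)\to\calP(T)$. The map
$G\mapsto G_S$ from $\calP(T)$ to $\calP(S)$ erases the labels outside $S$ and
keeps all vertices and edges. A label that occurs in only one factor of a product
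plays no part in the gluing, so
\begin{equation}\label{eq:erase}
(GG')_S=G_S\,G'_S\qquad\text{if the label sets of $G$ and $G'$ have intersection $S$.}
\end{equation}

\subsection{Connection tensors of homomorphisms}

For a graph parameter $f$ and $k,n\ge0$, the \emph{connection tensor} $T(f,k,n)$
of~\cite{CG} is the symmetric function
\[
(G_1,\dots,G_n)\mapsto f(G_1\cdots G_n),\qquad G_1,\dots,G_n\in\calP([k]).
\]
For $n=0$ it is the scalar $f(U_{[k]})$, and for $n=2$ it is the connection matrix
of~\cite{FLS}. The three theorems of this section are Theorems 3.2--3.4
of~\cite{CG}. The first is easy.

\begin{theorem}\label{thm:easy}
Every weighted graph $H$ satisfies $f_H(K_0)=1$ and
$\rks T(f_H,k,n)\le|V(H)|^k$ for all $k,n\ge0$.
\end{theorem}
\begin{proof}
For $\psi\colon[k]\to V(H)$ and $G\in\calP([k])$, define $x_\psi(G)$ as in
\eqref{eq:hom}, but sum only over the maps that agree with $\psi$ on the labeled
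vertices, and omit the vertex weights of the labeled vertices. Then $x_\psi$ is a
character of $\calP([k])$. With $a_\psi=\prod_{i\in[k]}\alpha_{\psi(i)}$ we have
\begin{equation}\label{eq:model}
f_H=\sum_{\psi}a_\psi x_\psi\qquad\text{on }\calP([k]).
\end{equation}
Hence $T(f_H,k,n)=\sum_\psi a_\psi x_\psi^{\otimes n}$.
\end{proof}

The main theorem is the converse. It has a uniform version and a stronger one.

\begin{theorem}\label{thm:uniform}
Let $f$ be a graph parameter with $f(K_0)=1$, and let $q\ge0$ be an integer. If
$\rks T(f,k,n)\le q^k$ for all $k,n\ge0$, then $f=f_H$ for a weighted graph $H$
with at most $q$ vertices.
\end{theorem}

\begin{theorem}\label{thm:main}
Let $f$ be a graph parameter with $f(K_0)=1$, and let $q\ge0$ be an integer.
Suppose that for each $k\ge0$ some $n\ge2$ satisfies
$\rks T(f,k,n)\le\min(n-1,q^k)$. Then $f=f_H$ for a weighted graph $H$ with at
most $q$ vertices.
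\end{theorem}

Theorem~\ref{thm:uniform} follows from Theorem~\ref{thm:main} on taking
$n=q^k+2$.

\section{Applications}\label{sec:apps}

The expansion \eqref{eq:model} already gives three of the inexpressibility
results of~\cite{CG}, with the test graphs used there.

\begin{proposition}\label{prop:test}
Let $F\in\calP([1])$. If $f_H(F^n)=0$ for all $n\ge2$, then $f_H(F)=0$.
\end{proposition}
\begin{proof}
By \eqref{eq:model}, $f_H(F^n)=\sum_i\alpha_i\lambda_i^n$ for some
$\lambda_i\in\F$. The polynomial
$P(t)=t\prod_{i:\lambda_i\ne0}(1-t/\lambda_i)$ vanishes at every $\lambda_i$ and
equals $t$ plus terms of higher degree. Therefore
$0=\sum_i\alpha_iP(\lambda_i)=f_H(F)$.
\end{proof}

Taking $F$ to be an edge shows that the number of perfect matchings is not of the
form $f_H$ over any field. A triangle does the same for the number of
vertex-disjoint cycle covers. In characteristic $0$, a star with $d\ge1$ leaves
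and labeled center does the same for the number of proper edge colorings with $d$
colors.

\section{Proof of Main Theorem}\label{sec:proof}

Throughout this section, $f$ and $q$ satisfy the hypotheses of
Theorem~\ref{thm:main}.

\subsection{From tensor rank to characters}

\begin{lemma}\label{lem:expand}
On $\calP([k])$, the function $f$ is a linear combination of at most $q^k$
characters.
\end{lemma}
\begin{proof}
Write $U=U_{[k]}$. Choose $n\ge2$ and a shortest expression
$T(f,k,n)=\sum_{i=1}^r a_ix_i^{\otimes n}$ with $r\le\min(n-1,q^k)$. The tuples
$(F,G,G_3,\dots,G_n)$ and $(FG,U,G_3,\dots,G_n)$ have the same product, so
\[
\sum_{i=1}^r a_i\bigl(x_i(F)x_i(G)-x_i(FG)x_i(U)\bigr)\,x_i^{\otimes(n-2)}=0 .
\]
Since $n-2\ge r-1$, Lemma~\ref{lem:powers} gives $x_i(F)x_i(G)=x_i(FG)x_i(U)$ for
all $i,F,G$. Taking $F=G$ with $x_i(G)\ne0$ shows that $x_i(U)\ne0$, and so
$x_i/x_i(U)$ is a character. Finally,
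$f(G)=f(GU^{n-1})=\sum_i a_ix_i(U)^{n-1}x_i(G)$.
\end{proof}

The names of the labels do not matter to $f$. So for every $S$ there are a set
$X_S$ of characters of $\calP(S)$ and coefficients $\mu(x)\in\F$ such that
\begin{equation}\label{eq:expand}
f=\sum_{x\in X_S}\mu(x)\,x\quad\text{on }\calP(S),\qquad
\text{all }\mu(x)\neq0,\qquad |X_S|\le q^{|S|}.
\end{equation}
By Corollary~\ref{cor:dedekind} this expansion is unique. In particular, renaming
labels by a bijection $S\to S'$ carries $X_S$ onto $X_{S'}$ and preserves $\mu$.
From $|X_\emptyset|\le1$ and $f(K_0)=1$ we get $X_\emptyset=\{f\}$.

\subsection{Restricting characters}

Let $S\subseteq T$. The \emph{restriction} of a character $z$ of $\calP(T)$ is the
character
\[
z|_S(F)=z(FU_T),\qquad F\in\calP(S).
\]
Restriction is transitive and compatible with renaming labels. For a character $x$
of $\calP(S)$ let $X_T(x)=\{z\in X_T: z|_S=x\}$. We call its members the
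\emph{extensions} of $x$ to $T$.

\begin{claim}\label{clm:restrict}
Let $S\subseteq T$. Then $z|_S\in X_S$ for every $z\in X_T$. Moreover, for
$x\in X_S$ and $G\in\calP(T)$,
\begin{equation}\label{eq:cond}
x(G_S)=\sum_{z\in X_T(x)}\frac{\mu(z)}{\mu(x)}\,z(G).
\end{equation}
\end{claim}
\begin{proof}
For $F\in\calP(S)$, the graphs $(FU_T)G$ and $FG_S$ differ only in their labels,
by \eqref{eq:erase}. Expanding $f$ on each of them gives
\[
\sum_{z\in X_T}\mu(z)\,z(G)\,z|_S(F)=\sum_{x\in X_S}\mu(x)\,x(G_S)\,x(F).
\]
Fix $G$, regard both sides as functions of $F$, and compare the coefficients of a
character $x$ of $\calP(S)$. If $x\in X_S$ we obtain \eqref{eq:cond}. If
$x\notin X_S$ we obtain $\sum_{z\in X_T(x)}\mu(z)z(G)=0$. This holds for every
$G$, so $X_T(x)$ is empty by Corollary~\ref{cor:dedekind}.
\end{proof}

\subsection{Counting extensions}

Let $x\in X_S$. Its \emph{degree} $d=d(x)$ is the number of its extensions to
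$S\cup\{v\}$, which is the same for all labels $v\notin S$. List these extensions
as $y_1^v,\dots,y_d^v$, in such a way that renaming $v$ as $w$ turns $y_i^v$ into
$y_i^w$. Put
\[
\alpha_i=\mu(y_i^v)/\mu(x)\ne0,\qquad i\in[d].
\]
These numbers do not depend on $v$.

Now let $T=S\sqcup V$ and $z\in X_T(x)$. By Claim~\ref{clm:restrict}, for each
$v\in V$ we have $z|_{S\cup\{v\}}=y^v_{\phi(v)}$ for a unique $\phi(v)\in[d]$. We
call $\phi\colon V\to[d]$ the \emph{coloring} of $z$.

\begin{claim}\label{clm:product}
For every $\phi\colon V\to[d]$,
\begin{equation}\label{eq:product}
\sum_{\substack{z\in X_T(x)\\ z\text{ has coloring }\phi}}\frac{\mu(z)}{\mu(x)}
=\prod_{v\in V}\alpha_{\phi(v)} .
\end{equation}
\end{claim}
\begin{proof}
Take $G_v\in\calP(S\cup\{v\})$ for each $v\in V$, and let $G=U_T\prod_vG_v$. By
\eqref{eq:erase}, $x(G_S)=\prod_v x\bigl((G_v)_S\bigr)$. Apply \eqref{eq:cond} to
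the left side and to each factor on the right. Since
$z(G)=\prod_v z(G_vU_T)$, we get
\[
\sum_{z\in X_T(x)}\frac{\mu(z)}{\mu(x)}\prod_{v\in V}z|_{S\cup\{v\}}(G_v)
=\sum_{\phi\colon V\to[d]}\ \prod_{v\in V}\alpha_{\phi(v)}\,y^v_{\phi(v)}(G_v).
\]
The functions $(G_v)_{v\in V}\mapsto\prod_v y^v_{\phi(v)}(G_v)$ are characters of
the monoid $\prod_v\calP(S\cup\{v\})$. They are distinct for distinct $\phi$, as
one sees by setting all but one of the $G_v$ to the identity. Compare their
coefficients.
\end{proof}

The right side of \eqref{eq:product} is nonzero, so \emph{every coloring occurs}.
Hence
\[
d^{|V|}\le|X_T(x)|\le q^{|S|+|V|}
\]
for arbitrarily large $V$, and therefore $d\le q$. Thus there is a largest degree
$D\le q$ among the members of all the sets $X_S$. (There is at least one member,
namely $f\in X_\emptyset$.) From now on we fix $S$ and $x\in X_S$ with $d(x)=D$.

\begin{claim}\label{clm:unique}
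Let $T=S\sqcup V$. Each $\phi\colon V\to[D]$ is the coloring of exactly one
$z_\phi\in X_T(x)$, and $\mu(z_\phi)/\mu(x)=\prod_{v\in V}\alpha_{\phi(v)}$.
\end{claim}
\begin{proof}
Add the labels of $V$ to $S$ one at a time. By Claim~\ref{clm:restrict}, every
extension of $x$ at one stage extends an extension of $x$ at the previous stage,
and the latter has degree at most $D$. So $|X_T(x)|\le D^{|V|}$. All $D^{|V|}$
colorings occur, so each occurs exactly once, and the sum in \eqref{eq:product}
has a single term.
\end{proof}

\subsection{Constructing the target graph}

Let $H$ have vertex set $[D]$ and vertex weights $\alpha_1,\dots,\alpha_D$. For
distinct labels $u,v\notin S$, let $K_{uv}$ be a single edge whose ends are labeled
$u$ and $v$. Let $z^{uv}_{ij}$ be the unique extension of $x$ to $S\cup\{u,v\}$
that colors $u$ with $i$ and $v$ with $j$. Define the edge weights by
\[
\beta_{ij}=z^{uv}_{ij}(K_{uv}U_S).
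\]
Renaming $(u,v)$ as $(u',v')$ turns $z^{uv}_{ij}$ into $z^{u'v'}_{ij}$, by
uniqueness. So $\beta_{ij}$ does not depend on the ordered pair $(u,v)$. Since
$z^{uv}_{ij}=z^{vu}_{ji}$ and $K_{uv}=K_{vu}$, it follows that
$\beta_{ij}=\beta_{ji}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be an unlabeled graph. We may take its vertex set to be a set $V$ of
positive integers disjoint from $S$. Put $T=S\sqcup V$ and
\[
G'=U_T\prod_{uv\in E(G)}K_{uv}\ \in\calP(T).
\]
Then $G'_S=GU_S$. By Claim~\ref{clm:restrict},
$x|_\emptyset\in X_\emptyset=\{f\}$, so $x(G'_S)=x|_\emptyset(G)=f(G)$.

Let $\phi\colon V\to[D]$ and $uv\in E(G)$. Again by Claim~\ref{clm:restrict}, the
restriction of $z_\phi$ to $S\cup\{u,v\}$ is an extension of $x$. It colors $u$
with $\phi(u)$ and $v$ with $\phi(v)$, so it equals $z^{uv}_{\phi(u)\phi(v)}$.
Hence $z_\phi(K_{uv}U_T)=\beta_{\phi(u)\phi(v)}$. As $z_\phi$ is a character,
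\eqref{eq:cond} and Claim~\ref{clm:unique} give
\[
f(G)=x(G'_S)=\sum_{\phi\colon V\to[D]}\frac{\mu(z_\phi)}{\mu(x)}\,z_\phi(G')
=\sum_{\phi\colon V\to[D]}\ \prod_{v\in V}\alpha_{\phi(v)}
\prod_{uv\in E(G)}\beta_{\phi(u)\phi(v)}=\hom(G,H).
\]
Since $|V(H)|=D\le q$, the theorem is proved.
\end{proof}

\noindent\textbf{Remark:}
The argument includes the case $D=0$, where $H$ is empty. The number $D$ depends
only on $f$, and we have shown that $D\le q$ for every $q$ that satisfies the
hypothesis. By Theorem~\ref{thm:easy}, $H$ therefore has the fewest vertices among
all weighted graphs representing $f$.

\section{Extensions}\label{sec:ext}

Edges entered the proof only in its last subsection, so other kinds of edges are
easy to allow. Fix a set of \emph{kinds}, where each kind $\kappa$ has an arity
$m\ge1$ and a group $\Gamma_\kappa$ of permutations of $[m]$. An edge of kind
$\kappa$ is an $m$-tuple of distinct vertices, taken up to $\Gamma_\kappa$. A
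\emph{structure} is a finite set of vertices with a finite multiset of edges. A
target $H$ now has a $\Gamma_\kappa$-invariant weight function
$\beta^\kappa\colon V(H)^m\to\F$ for each kind, and every edge contributes the
corresponding factor to \eqref{eq:hom}. This covers loops (as edges of arity one)
and directed graphs, both noted in~\cite[Section~6]{CG}. It also covers
hypergraphs, for which such a result is anticipated there.

\begin{theorem}
Theorems~\ref{thm:easy}, \ref{thm:uniform} and~\ref{thm:main} hold for structures
in place of graphs.
\end{theorem}
\begin{proof}
Nothing changes up to and including Claim~\ref{clm:unique}. Given $\kappa$, choose
distinct labels $v_1,\dots,v_m\notin S$, and let $K$ be the single edge
$(v_1,\dots,v_m)$ of kind $\kappa$. Set $\beta^\kappa(i_1,\dots,i_m)=z(KU_S)$,
where $z$ is the unique extension of $x$ to $S\cup\{v_1,\dots,v_m\}$ that colors
each $v_j$ with $i_j$. Renaming labels shows that $\beta^\kappa$ is well defined
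and $\Gamma_\kappa$-invariant. The final computation is the same, with $z_\phi$
restricted to $S$ together with the vertices of an edge.
\end{proof}

After Lemma~\ref{lem:expand} we used only \eqref{eq:expand} and $f(K_0)=1$. This
also gives the theorem of~\cite{FLS}. Suppose that $\F=\mathbb R$, that
$f(K_0)=1$, and that each matrix $T(f,k,2)$ is positive semidefinite of rank at
most $q^k$. The form $\langle F,G\rangle=f(FG)$ makes the real span of
$\calP([k])$, modulo null vectors, a Euclidean space of dimension at most $q^k$.
Multiplications by graphs are commuting self-adjoint operators on it, so they have
a common orthonormal eigenbasis $(e_i)$. The eigenvalues on $e_i$ form a character
$x_i$, and
\[
f(G)=\langle GU_{[k]},U_{[k]}\rangle=\sum_i\langle U_{[k]},e_i\rangle^2\,x_i(G).
\]
Thus \eqref{eq:expand} holds with every $\mu(x)>0$, and the vertex weights
$\alpha_i$ of our target graph are positive.

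\section{Appendix: Some previous work}

The theorem and the notion of a connection tensor are due to Cai and
Govorov~\cite{CG}. Lemma~\ref{lem:powers} appears in their appendix, and
Lemma~\ref{lem:expand} is the core of their Sections~5.2 and~5.3. They use the
resulting characters to identify their quotient algebras with $\F^r$, and then
continue with idempotents as in~\cite{FLS}. Under that identification, a member of
$X_S$ corresponds to a basic idempotent $p$, its coefficient $\mu$ to $f(p)$, and
extension to the relation ``resolves''. Our degree is that of~\cite{FLS}, we obtain
the same target graph, and we bound the degrees by the growth argument
of~\cite[Section~5.5]{CG}.

The savings come from three places.
\begin{itemize}
\item Idempotents for different label sets can be multiplied only after their
algebras have been placed in a common one. The ideals, the quotients and the
projections in~\cite[Section~5.1]{CG} serve this purpose. Characters need only be
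composed with $F\mapsto FU_T$. The single identity in the proof of
Claim~\ref{clm:restrict} then yields both the nesting of the sets $X_S$ and the
counterpart \eqref{eq:cond} of the projection formula.
\item In~\cite{FLS,CG} the idempotents that resolve one of maximum degree are
determined by an induction on products of idempotents. Here the count in
Claim~\ref{clm:unique} does this.
\item There the edge weights are coordinates of an edge in a basis of idempotents,
and a product of such expansions has to be multiplied out. Here they are values of
characters, which multiply over the edges by definition.
\end{itemize}

Representing a positive definite function on a semigroup by characters is
classical~\cite{BCR}. That theory has been connected with graph parameters by
Lov\'asz and Schrijver~\cite{LS}, who extended~\cite{FLS} to directed graphs and
hypergraphs, and by Lov\'asz and Szegedy~\cite{LSz}. Lauritzen~\cite{Lau} applies
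it to exchangeable random graphs. These works assume positivity. When $\mu$ is a
probability distribution, Claims~\ref{clm:restrict} and~\ref{clm:product} express
conditioning and conditional independence, but their proofs need no positivity.

Schrijver~\cite{Sch09,Sch13} characterized complex homomorphism functions without
vertex weights, using the Nullstellensatz. His rank criterion concerns larger
matrices, in which a vertex may carry several labels. Whistler~\cite{Whi} recently
characterized the complex parameters of exponentially bounded
\emph{edge}-connection rank, using Deligne's theorem on tensor categories. These
results concern different models from the one treated here.

\end{document}
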